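# A short proof of Frenck's rigidity theorem for metrics of positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenck proved that surgery of positive scalar curvature metrics defines a functor on bordism classes of $d$-dimensional cobordisms, for $d\ge7$. Consequently the action of a diffeomorphism on the space of such metrics is determined by the bordism class of its mapping torus. We give a short proof that avoids the Hatcher–Igusa two-index theorem: handles of high index are read backwards instead of being removed. The proof also covers $d=6$, and the result fails for $d=5$.

## 1. Introduction

Throughout, $d\ge 6$ and $n=d-1$. For a closed manifold $M$, let $\mathcal R^+(M)$ be the space of metrics of positive scalar curvature (psc). By convention $\mathcal R^+(\emptyset)$ is a point. Equalities of maps between such spaces are meant in the homotopy category $\mathrm{hTop}$.

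Let $\theta\colon B\to BO(d+1)$ be a fibration. A *$\theta$-structure* on $Y^m$ is a bundle map from $TY\oplus\mathbb R^{d+1-m}$ to the pullback of the universal bundle along $\theta$. Frenck's category $\Omega_{d,2}$ is defined as follows.

- An object $(M,B,\theta,\ell)$ is a closed $n$-manifold $M$ with a $\theta$-structure $\ell$, such that $M\to B$ is 2-connected and $\theta$ is 2-coconnected (injective on $\pi_2$ and bijective on higher homotopy groups).
- A morphism is a map $h\colon B_0\to B_1$ over $BO(d+1)$ together with a $\theta_1$-cobordism $W\colon (M_0,h\ell_0)\leadsto(M_1,\ell_1)$, taken up to $\theta_1$-bordism relative to the boundary.

Cobordisms come with boundary identifications. For a diffeomorphism $\psi\colon M_1\to M_0$, let $C_\psi\colon M_0\leadsto M_1$ be the cylinder $M_0\times[0,1]$ with its outgoing end identified with $M_1$ by $\psi$.

**Theorem 1.** *For $d\ge6$ there is a unique functor $\mathcal S\colon\Omega_{d,2}\to\mathrm{hTop}$ with the following properties.*

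1. *$\mathcal S(M,B,\theta,\ell)=\mathcal R^+(M)$.*
2. *A morphism with underlying cobordism $C_\psi$ is sent to $\psi^*$.*
3. *A morphism whose underlying cobordism is the trace of a surgery of codimension at least 3 is sent to the Gromov–Lawson–Chernysh map of that surgery (see §3).*

Let $T_\psi=M\times[0,1]/(x,0)\sim(\psi(x),1)$ denote the mapping torus.

**Theorem 2.** *For $d\ge6$ and every object $(M,B,\theta,\ell)$ there is a homomorphism*
$$\mathcal{SE}\colon\Omega^\theta_d\to\pi_0\,\mathrm{hAut}(\mathcal R^+(M))$$
*such that $\mathcal{SE}[T_\psi]=\psi^*$ for every diffeomorphism $\psi$ of $M$ and every $\theta$-structure on $T_\psi$ extending $\ell$.*

In particular, if $M$ is simply connected and spin, the action of its spin mapping class group on $\mathcal R^+(M)$ factors through the mapping torus homomorphism to $\Omega_d^{\mathrm{Spin}}$.

### Previous work

For $d\ge7$ these are the main results of Frenck [F, Theorems A and 3.6]. His is the only proof of the full statements that I know. It builds on work of Walsh [Wal], who treated independence of the handle decomposition on the level of $\pi_0$. Both use the Hatcher–Igusa parametrised handle exchange theorem [I], which is the source of the bound $d\ge7$.

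Under additional hypotheses, Ebert and Randal-Williams [ERW], following [BERW], factor the action through a Madsen–Tillmann spectrum. The resulting group $\pi_1MT\theta$ maps to the bordism group with a kernel in general.

### What is new

The three technical parts of Frenck's proof are replaced as follows.

1. **Independence of the Morse function.** Frenck uses Igusa's theorem and a presentation of a cobordism category by generators and relations. We cut $W$ at a middle level and map into that level from both ends. The resulting diagram is invariant along any generic path of *ordered* functions, and such paths exist by general position.
2. **Handle cancellation.** Frenck puts a cancelling pair in standard position, tracks the resulting diffeomorphism, and computes with mixed torpedo metrics. We use only that a birth point has an $SO(3)$-symmetry.
3. **Bordism invariance.** Frenck moves the surgery region to the outgoing end, and treats 2-spheres separately by immersion theory. We put the region at the incoming end, where the same symmetry argument applies.

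The case $d=6$ appears to be new. Since $\Omega_6^{\mathrm{Spin}}=\Omega_6^{SO}=0$, it has the following consequence.

**Corollary.** *Every orientation-preserving diffeomorphism of a closed simply connected 5-manifold $M$ acts on $\mathcal R^+(M)$ by a map homotopic to the identity.*

Theorem 2 is false for $d=5$. Ruberman [R] constructs orientation-preserving diffeomorphisms of simply connected 4-manifolds that act with infinite order on $\pi_0\mathcal R^+$, whereas $\Omega_5^{SO}=\mathbb Z/2$ and $\Omega_5^{\mathrm{Spin}}=0$.

The overall plan is that of Walsh and Frenck. From [F] I also keep the reduction to the sphere in Lemma 5, the reversal of the top handles in §7, and the deduction of Theorem 2 from Theorem 1. All of these are proved below, and no lemma of [F] or [Wal] is assumed.

## 2. Three classical inputs

Write $g_\circ$ for the unit round metric. Fix torpedo metrics $g_{\rm tor}$ on the discs $D^l$, with the same radial profile for all $l$ (see [EF, §2]). They are $O(l)$-invariant, have $\sec\ge0$, are psc for $l\ge3$, and are cylinders over $g_\circ$ near the boundary.

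A *tube* in a closed $n$-manifold $M$ is a codimension-zero embedding $N\times D^l\to M$, where $N$ is a sphere or a point. A metric is *standard* on the tube if it pulls back to $g_\circ+g_{\rm tor}$.

**(C) Chernysh's theorem** ([Ch]; see [EF, Theorems 1.2 and 1.6]). *For finitely many disjoint tubes with $l\ge3$, the space of psc metrics that are standard on them includes into $\mathcal R^+(M)$ as a weak equivalence.*

Both spaces are open subsets of affine Fréchet spaces, so they have CW homotopy type [P]. The inclusion is therefore a homotopy equivalence. This theorem is needed even to state Theorem 1.

**(H) Handle trading** (Smale; Wall [W, Theorem 3 and its proof]; see also [EF, §6]). *Let $X^m\colon Y_0\leadsto Y_1$ be a cobordism with $m\ge6$, which is a product along the sides if the $Y_i$ have boundary. If $Y_1\to X$ is 2-connected, then $X$ has a Morse function with all indices at most $m-3$. If also $m\ge7$ and $Y_0\to X$ is 2-connected, the indices can be taken in $[3,m-3]$. The handles can be arranged in order of index.*

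A *function on* a cobordism $W^d\colon M_0\leadsto M_1$ is a smooth map $f\colon W\to[0,1]$ with $f^{-1}(i)=M_i$ for $i=0,1$ and no critical points on $\partial W$.

A smooth path $f_s$ is *generic* if it is Morse except at finitely many interior times $s_0$. At each such time there must be exactly one degenerate critical point. Near it, in coordinates depending smoothly on $s$, we require
$$f_s=c(s)+x^3-\lambda(s)x-|y|^2+|z|^2,\qquad \lambda(s_0)=0\ne\lambda'(s_0),\tag{1}$$
where $(x,y,z)\in\mathbb R\times\mathbb R^k\times\mathbb R^{d-k-1}$. We give this *birth point* the index $k+\frac12$.

A function is *ordered* if critical points of smaller index have smaller value. In a generic path of ordered functions, a birth point is thus the only critical point on its level.

**(O) Ordering** ([M, §4], [Ce, Chapter V, §1]; see also [L, Theorem 1.3]). *Every Morse function on $W$ can be deformed through Morse functions to an ordered one. Any two ordered Morse functions are joined by a generic path of ordered functions.*

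This needs no connectivity hypothesis and removes no handles. Since [L] treats closed manifolds, we recall the argument.

Take a generic path $f_s$, given by Thom transversality. Let $\xi_s$ be its gradient for a generic path of metrics that are Euclidean in the charts (1). The trajectories from $p$ up to $q$ have expected dimension
$$\lceil\operatorname{ind}q\rceil-\lfloor\operatorname{ind}p\rfloor-1.$$
If $\operatorname{ind}q<\operatorname{ind}p$, this is at most $-2$ for nondegenerate points, and at most $-1$ at the isolated birth times. So no such trajectories occur.

For each $s_0$, the rearrangement construction [M, Theorem 4.1] now gives an ordered function $f_{s_0}+u$ whose $\xi_{s_0}$-derivative is positive off the critical set. Here $u$ is locally constant near the critical set and zero near $\partial W$. The same $u$ works for nearby $s$. The conditions on $u$ are convex, so a partition of unity in $s$ finishes the argument.

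## 3. Surgery maps

A *surgery* $\sigma\colon M\dashrightarrow M'$ between closed $n$-manifolds consists of two finite families of disjoint tubes
$$\varphi_i\colon S^{k_i-1}\times D^{l_i}\to M,\qquad \varphi_i'\colon D^{k_i}\times S^{l_i-1}\to M'\qquad(k_i+l_i=d),$$
and a diffeomorphism $\sigma$ between the complements of their core spheres, such that
$$\sigma\varphi_i(u,rv)=\varphi_i'(ru,v)\qquad(|u|=|v|=1,\ 0<r\le1).$$
A surgery with no tubes is a diffeomorphism.

Call $\sigma$ *admissible* if all $k_i\le d-3$. In that case (C) defines the Gromov–Lawson–Chernysh map
$$S_\sigma\colon\ \mathcal R^+(M)\xleftarrow{\ \simeq\ }\{\text{standard on all }\varphi_i\}\cong\{\text{standard on all }\varphi'_i\}\subset\mathcal R^+(M').$$
The middle map cuts out $g_\circ+g_{\rm tor}$ and pastes in $g_{\rm tor}+g_\circ$. The construction is natural for diffeomorphisms and has three further properties.

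- **(S1)** $S_\sigma$ is unchanged by smooth deformations of the data, and by reparametrising a pair of tubes by an element of $O(k_i)\times O(l_i)$.
- **(S2)** Performing the components of $\sigma$ successively, in any order, gives $S_\sigma$.
- **(S3)** If $3\le k_i\le d-3$ for all $i$, then $S_\sigma$ and $S_{\sigma^{-1}}$ are mutually inverse.

For (S1), extend the isotopy of the tubes to an isotopy $\alpha_t$ of $M$. Then $\sigma_t\alpha_t\sigma_0^{-1}$ extends over the cores to an isotopy $\beta_t$ of $M'$. Hence $S_{\sigma_t}=(\beta_t)_*S_{\sigma_0}\alpha_t^*=S_{\sigma_0}$. The other assertions are immediate on the subspaces of standard metrics.

### The map of a Morse function

Let $a<b$ be regular values of a Morse function $f$ on $W$, with all critical points between them of index at most $d-3$. Choose Morse charts $f=f(p)-|y|^2+|z|^2$. Choose a gradient-like field $\xi$ equal to $(-y,z)$ near each critical point.

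Suppose first that $[a,b]$ contains at most one critical value $c$. Then the flow of $\xi$ is a surgery $f^{-1}(a)\dashrightarrow f^{-1}(b)$. Indeed, for small $\varepsilon$, let $\varphi(u,rv)$ be the point of $f^{-1}(a)$ on the trajectory through $\varepsilon(u,rv)$. Let $\varphi'(ru,v)$ be the point of $f^{-1}(b)$ on the trajectory through $\varepsilon(ru,v)$. The tubes are embedded and disjoint, because trajectories enter the boxes $\{|y|,|z|\le\varepsilon\}$ where $f\le c$ and leave them where $f\ge c$.

In general, subdivide $[a,b]$ at regular values and compose. This gives
$$S_f^{a,b}\colon\mathcal R^+(f^{-1}(a))\to\mathcal R^+(f^{-1}(b)).$$

The map does not depend on the choices. Refining the subdivision changes nothing. The choices of $\xi$ form a convex set, and $\varepsilon$ can be shrunk continuously, so (S1) applies to these. A change of Morse chart $\gamma$ deforms through the changes of chart $\gamma(t\,\cdot)/t$ to an element of $O(k,l)$, and then to one of $O(k)\times O(l)$. So (S1) applies to the charts as well.

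## 4. Symmetric surgeries

Let $G=SO(3)$ act on the last three coordinates of $\mathbb R^l$, for $l\ge3$. In this paper a *$G$-manifold* is required to have a dense open subset that is locally equivariantly diffeomorphic to $Q\times S^2$, with trivial action on $Q$. Invariant hypersurfaces in $\mathbb R^l$ are examples.

Closed $G$-manifolds carry psc metrics by Lawson and Yau [LY]. Such metrics can be obtained by Cheeger's deformation [Che]; see [CSS]. In our case this takes one computation.

Let $X_1,X_2,X_3$ be the vector fields of the rotations about the three axes. For an invariant metric $g$ and $t\ge0$, define a smooth metric $g_t$ by
$$g_t^{-1}=g^{-1}+t\sum_i X_i\otimes X_i .\tag{2}$$

**Lemma 3.** *If $g$ is an invariant metric on an $m$-dimensional $G$-manifold and $\sec_g\ge-\kappa$ with $\kappa\ge0$, then $\operatorname{scal}(g_t)\ge 2t-m(m-1)\kappa$.*

*Proof.* By density we may work on $Q\times S^2$. Invariance forces $g=h+w^2g_\circ$, for a metric $h$ and a positive function $w$ on $Q$. The warped product formula reads $\operatorname{scal}(g)=K_1+K_2+K_3$, where
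$$K_1=\operatorname{scal}(h),\qquad K_2=-\frac{4\Delta w}{w},\qquad K_3=\frac{2(1-|dw|^2)}{w^2}.$$
These are the sums of the sectional curvatures of $g$ over the horizontal, mixed and vertical ordered pairs of an adapted orthonormal frame.

The metric $g_t$ has the same form, with $w$ replaced by $w/\sqrt q$, where $q=1+tw^2$. Substituting gives
$$\operatorname{scal}(g_t)=K_1+\frac{K_2}{q}+\frac{K_3}{q^2}+\frac{2(q-q^{-2})}{w^2}+\frac{12t\,|dw|^2}{q^2}.$$
Since $q\ge1$, the first three terms sum to at least $-m(m-1)\kappa$. The fourth is at least $2(q-1)/w^2=2t$, and the last is nonnegative. ∎

For a closed $G$-manifold $M$, let $\mathfrak c(M)\in\pi_0\mathcal R^+(M)$ be the component containing $g_t$ for all large $t$. It is independent of $g$, because curvature is bounded along the segment joining two invariant metrics. Taking $\kappa=0$ in Lemma 3 shows:
$$\text{every invariant psc metric with }\sec\ge0\text{ lies in }\mathfrak c(M).\tag{3}$$

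Call an admissible surgery between $G$-manifolds *equivariant* if $\sigma$ and all its tubes are equivariant. Here $G$ acts only on the factors $D^{l_i}$ and $S^{l_i-1}$.

**Lemma 4.** *For an equivariant surgery $\sigma\colon M\dashrightarrow M'$, the map $S_\sigma$ sends $\mathfrak c(M)$ to $\mathfrak c(M')$.*

*Proof.* Choose an invariant metric $g$ on $M$, not necessarily psc, that is standard on the tubes. Arrange that each tube is followed by a cylindrical neck $[0,L]\times S^{k-1}\times S^{l-1}$. Let $g'$ be the metric on $M'$ obtained by cutting and pasting.

The length $L$ can be increased without changing a common lower bound $-\kappa\le 0$ for the sectional curvatures of $g$ and $g'$. Fix $T$ with $2T>n(n-1)\kappa$. Fix a smooth function $\beta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

For $t\in[0,T]$, define a function $\tau(t)$ on $M$ and on $M'$ to be

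- $t$ on the tubes,
- $t+(T-t)\beta(\rho/L)$ at position $\rho\in[0,L]$ on the necks,
- $T$ elsewhere.

Formula (2) defines metrics $g_{\tau(t)}$ and $g'_{\tau(t)}$. They are psc on the tubes, by Lemma 3 with $\kappa=0$ and because the standard metrics are psc. They are psc outside the tubes and necks by the choice of $T$.

On a neck they equal $d\rho^2+(g_\circ+g_\circ)_{\tau(t)}$. The slices lie in a compact family of psc metrics. The scalar curvature differs from that of the slice by $O(L^{-2})$, uniformly in $t$. So for large $L$ both paths consist of psc metrics.

At $t=0$ the two metrics are standard on the tubes and correspond under cutting and pasting. At $t=T$ they lie in $\mathfrak c(M)$ and $\mathfrak c(M')$. ∎

Now let $D\subset M$ be an embedded $n$-disc with its linear $G$-action. No action is assumed on the rest of $M$. An *equivariant loop in $D$* is a sequence of admissible surgeries $\sigma_1,\dots,\sigma_m$ through manifolds $(M\setminus D)\cup D_i$ such that:

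- $D_0=D_m=D$, and each $D_i$ is a compact $G$-manifold that agrees with $D$ near its boundary;
- all tubes lie in the interiors of the $D_i$;
- the surgeries are equivariant on the $D_i$ and are the identity near $M\setminus\operatorname{int}D$.

**Lemma 5.** *An equivariant loop in $D$ induces the identity of $\mathcal R^+(M)$.*

*Proof.* First perform the same surgeries on the double $S^n=D'\cup D$. Start with the double torpedo metric, which lies in $\mathfrak c(S^n)$ by (3).

Apply (C) to $D'$, both with and without the tubes of $\sigma_1$. It follows that we can deform the metric through psc metrics, keeping it fixed on $D'$, until it is standard on those tubes. Cut and paste, and repeat with $\sigma_2,\dots,\sigma_m$.

By Lemma 4 the final metric again lies in $\mathfrak c(S^n)$. By (C) it can be deformed back to the double torpedo while staying fixed on $D'$.

We now have a sequence of psc deformations and cut-and-paste steps leading from $(D,g_{\rm tor})$ back to itself. It never changes the infinite jet of the metric along $\partial D$. So it can be applied simultaneously to all metrics in $\mathcal R^+(M)$ that are standard on $D$.

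Hence $S_{\sigma_m}\cdots S_{\sigma_1}$, restricted to this subspace, is homotopic to the inclusion. The inclusion is a homotopy equivalence by (C). ∎

## 5. Independence of the Morse function

If $a$ is a regular value of every member of a path $f_s$, the levels $f_s^{-1}(a)$ form a bundle over an interval. Their spaces of psc metrics are therefore canonically identified in $\mathrm{hTop}$.

**Lemma 6.** *Let $f_s$ be a generic path in which each birth point is the only critical point on its level. Suppose that $a<b$ are regular values of every $f_s$, and that all critical points between them have index at most $d-3$. Then $S^{a,b}_{f_s}$ is the same at all Morse times $s$.*

*Proof.* It suffices to work near one time, say $s=0$. An interval without critical values contributes a diffeomorphism that varies by isotopy. So, after subdividing and shifting values, we may assume that $[a,b]=[-\delta,\delta]$ and that $0$ is the only critical value of $f_0$ in it. We may take $\delta$ as small as we like. Write $E=f_0^{-1}[-\delta,\delta]$.

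After composing $f_s$ with an isotopy of $W$, the charts given by the parametrised Morse lemma or by (1) are independent of $s$. Choose a gradient-like field $\xi$ for $f_0$, as in §3 at Morse points and equal to the Euclidean gradient in a chart (1). We use its flow to identify the levels $f_s^{-1}(\pm\delta)$ for small $s$.

*Case 1: $f_0$ is Morse on $E$.* Then $f_s-f_0$ is constant near each critical point, so the same charts and the same $\xi$ serve for $f_s$ when $s$ is small. The surgeries of $f_s$ are the components of the single surgery of $f_0$, performed in some order. Apply (S2).

*Case 2: $E$ contains a birth point.* Subtracting $c(s)$ and reparametrising $s$, we may assume that
$$f_s=x^3-sx-|y|^2+|z|^2$$
on an open ball $U$. Since $k+\frac12\le d-3$, there are at least three $z$-coordinates. So $G$ acts on $U$, preserving $f_s$ and $\xi$.

For small $\delta$, the trajectories in $E$ that tend to the birth point in either direction lie in $U$. They meet $N=f_0^{-1}(-\delta)$ in the smooth $k$-disc
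$$\Delta=\{x\le0,\ z=0,\ x^3-|y|^2=-\delta\}.$$
This disc lies in the fixed set of $G$. By the equivariant tubular neighbourhood theorem, it has arbitrarily small neighbourhoods $D\subset N\cap U$ that are linear $G$-discs.

The trajectories meeting $E\setminus U$ start in a compact set disjoint from $\Delta$, and we choose $D$ disjoint from that set. Remove from $E$ all trajectories starting in $N\setminus\operatorname{int}D$. What remains is an invariant neighbourhood $V\subset U$ of the birth point, open in $E$.

Choose an invariant cutoff function $\chi$, equal to $1$ near the birth point and supported in $V\setminus\partial E$. Put
$$\tilde f_s=f_0-s\chi x .$$
For small $s\neq0$, the segment from $f_s$ to $\tilde f_s$ consists of Morse functions. Indeed, its members agree where $\chi=1$ and are $C^1$-close to $f_0$ on the rest of $E$. By Case 1 we may replace $f_s$ by $\tilde f_s$.

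For small $s>0$, the function $\tilde f_{-s}$ has no critical points in $E$. The function $\tilde f_s$ has two, with Morse charts obtained by changing only the coordinate $x$. For both functions choose gradient-like fields that are invariant on $U$ and equal to $\xi$ outside the support of $\chi$.

Go up through $E$ with $\tilde f_s$ and come back down with $\tilde f_{-s}$. This is an equivariant loop in $D\subset N$. Lemma 5 gives $S_{\tilde f_s}^{-\delta,\delta}=S_{\tilde f_{-s}}^{-\delta,\delta}$. ∎

The next argument replaces Igusa's theorem.

**Proposition 7.** *All Morse functions $f$ on $W\colon M_0\leadsto M_1$ with indices at most $d-3$ give the same map $S_f^{0,1}$.*

*Proof.* Consider first an ordered function $f$ with *arbitrary* indices. Call a regular value $c\in[0,1]$ a *cut* if the critical points below $c$ have index at most $d-3$ and those above $c$ have index at least $3$. A cut exists because $3\le d-3$: separate the indices at most $3$ from the others.

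The critical points above a cut have index at most $d-3$ for $-f$. So if $f$ is Morse, we obtain a diagram
$$\mathcal R^+(M_0)\xrightarrow{\ \alpha=S_f^{0,c}\ }\mathcal R^+(f^{-1}(c))\xleftarrow{\ \beta=S_{-f}^{-1,-c}\ }\mathcal R^+(M_1).$$
Call two such diagrams *isomorphic* if there is a homotopy equivalence $e$ between their middle spaces with $\alpha'=e\alpha$ and $\beta'=e\beta$. We claim that all of them are isomorphic.

Let $c<c'$ be two cuts of the same function. The critical points between them have indices in $[3,d-3]$. By (S3), $e=S_f^{c,c'}$ is invertible with inverse $S_{-f}^{-c',-c}$. We have $\alpha'=e\alpha$ and $\beta=e^{-1}\beta'$, so the choice of cut does not matter.

Next, use (O) to join two ordered Morse functions by a generic path $f_s$ of ordered functions. A cut of $f_{s_0}$ remains a cut for $s$ near $s_0$. This is true at birth times too, since $3$ and $d-3$ are integers. Apply Lemma 6 to $f_s$ below the cut and to $-f_s$ above it. The diagrams at all Morse times near $s_0$ are then isomorphic. Compactness of the path proves the claim.

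Finally, let $f$ have all indices at most $d-3$. By (O) and Lemma 6 we may assume that it is ordered. Then $c=1$ is a cut, with diagram $(S_f^{0,1},\mathrm{id})$. An isomorphism between two diagrams of this form has $e=\mathrm{id}$, so their first maps agree. ∎

Call $W$ *admissible* if it has a Morse function with all indices at most $d-3$. By (H), this is equivalent to $M_1\to W$ being 2-connected. For admissible $W$, Proposition 7 defines
$$S_W=S_f^{0,1}\colon\mathcal R^+(M_0)\to\mathcal R^+(M_1).$$
Stacking Morse functions shows that a composite of admissible cobordisms is admissible, and that $S_{W'\circ W}=S_{W'}S_W$.

## 6. Bordism invariance

**Lemma 8.** *Let $W$ be admissible. Let $W'$ be obtained by surgery on an embedded $S^j\times D^{d-j}\subset\operatorname{int}W$, where $2\le j\le d-4$. Then $W'$ is admissible and $S_{W'}=S_W$.*

*Proof.* First consider $S^p\times D^q$, with $p+q=d$ and $q\ge3$, as a cobordism from $\emptyset$ to its boundary. Let $G$ act on $D^q$. The invariant Morse function
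$$(u,z)\mapsto 1-\tfrac14(2+u_1)(1-|z|^2)$$
has two critical points, of indices $0$ and $p\le d-3$. The coordinate $\frac12\sqrt{2+u_1}\,z$ gives equivariant Morse charts, and we choose an invariant gradient-like field. By Lemma 4 and (3), the map $S_{S^p\times D^q}$ picks out the component of $g_\circ+g_\circ$ on $S^p\times S^{q-1}$.

This applies to both $V=S^j\times D^{d-j}$ and $V'=D^{j+1}\times S^{d-j-1}$. They have the same boundary $P=S^j\times S^{d-j-1}$, so $S_V=S_{V'}$.

Regard $W^\circ=W\setminus\operatorname{int}V$ as a cobordism $M_0\sqcup P\leadsto M_1$. Since $d-j\ge4$, the inclusion $W^\circ\to W$ is 3-connected. So $M_1\to W^\circ$ is 2-connected, and $W^\circ$ is admissible. We now have decompositions into admissible cobordisms
$$W=W^\circ\circ(M_0\times I\sqcup V),\qquad W'=W^\circ\circ(M_0\times I\sqcup V').$$
Both induce the map $g\mapsto S_{W^\circ}\bigl(g\sqcup(g_\circ+g_\circ)\bigr)$. ∎

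We also need a standard form of surgery below the middle dimension; compare [K, §3].

**Lemma 9.** *Let $Y^m$, $m\ge6$, be a compact manifold with a $\theta$-structure, for a map $\theta\colon B\to BO(m+1)$. Let $M\subset\partial Y$ be a closed submanifold such that $M\to B$ is 2-connected. Then $M\to Y$ can be made 2-connected by surgeries in the interior of $Y$ over whose traces the $\theta$-structure extends.*

*Proof.* For $i\le2$, a null-homotopy in $B$ of an embedded $i$-sphere in $Y$ stably frames its normal bundle. Since $i<m-i$, this comes from an actual framing, and the $\theta$-structure extends over the trace of the corresponding surgery. Since $m\ge6$, the surgery has the same effect on $\pi_0,\pi_1,\pi_2$ as attaching an $(i+1)$-cell.

First make $\pi_0Y\to\pi_0B$ bijective, and then work on each component. The map $\pi_1Y\to\pi_1B\cong\pi_1M$ is a surjection of finitely presented groups. Its kernel is therefore finitely normally generated, and we kill it.

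Now $\pi_1M\cong\pi_1Y$, and
$$\operatorname{coker}(\pi_2M\to\pi_2Y)\cong H_2(\widetilde Y,\widetilde M).$$
This is a finitely generated $\mathbb Z[\pi_1M]$-module, because the relative chain complex is finite and free and has no homology in lower degrees. Since $\pi_2M\to\pi_2B$ is onto, generators can be represented in $\ker(\pi_2Y\to\pi_2B)$. Kill these as well. ∎

## 7. Proofs of the theorems

### Theorem 1: existence

By Lemma 9, every morphism of $\Omega_{d,2}$ has an admissible representative $W$. Put $\mathcal S[W]=S_W$.

Let $W'$ be another admissible representative, and let $X^{d+1}$ be a $\theta_1$-bordism from $W$ to $W'$ relative to the boundary. Apply Lemma 9 to $X$, using the composite $B_1\to BO(d+2)$, to make $M_1\to X$ 2-connected. Then $W\to X$ and $W'\to X$ are 2-connected. By (H), $X$ has an ordered handle decomposition with indices in $[3,d-2]$.

Let $W''$ be the level just below the handles of index $d-2$. It is obtained from $W$ by surgeries on spheres of dimensions $2,\dots,d-4$. Reading the top handles backwards, it is obtained from $W'$ by surgeries on 2-spheres. Lemma 8 gives $S_W=S_{W''}=S_{W'}$.

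So $\mathcal S$ is well defined, and it is a functor by §5. Properties 1 and 2 are immediate.

For property 3, use the standard Morse function on the trace. Choose the Morse chart and gradient-like field to be $O(k)\times O(d-k)$-equivariant on the handle, with the field vertical outside it. The resulting surgery is the given one up to orthogonal and radial reparametrisation. By (S1) it induces the same map.

### Theorem 1: uniqueness

It suffices to write every morphism $(W,h)$ as a composite of morphisms covered by properties 2 and 3. Take $W$ admissible. Cut it into pieces $W_i\colon N_{i-1}\leadsto N_i$, for $1\le i\le m$, each a cylinder $C_\psi$ or the trace of one admissible surgery. We must make the $N_i$ into objects of $\Omega_{d,2}$.

Start with $B^{(0)}=B_0$, mapping to $B_1$ by $h$. For $0<i<m$, take a Moore–Postnikov factorisation
$$B^{(i-1)}\cup_{N_{i-1}}W_i\longrightarrow B^{(i)}\longrightarrow B_1$$
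into a 2-connected map followed by a 2-coconnected fibration. Put $B^{(m)}=B_1$.

Inductively, for $0<i<m$ each map in
$$N_i\to W_i\to B^{(i-1)}\cup_{N_{i-1}}W_i\to B^{(i)}$$
is 2-connected. So $(N_i,B^{(i)})$ is an object, each $W_i$ is a morphism, and their composite is $(W,h)$. ∎

*Remark.* Frenck also states Theorem 1, for $d\ge7$, on the subcategory with $B=B\mathrm{Spin}$ and $h=\mathrm{id}$. Existence follows by restriction. For uniqueness, apply Lemma 9 to $M_1$ and then to $M_0$. The second application only kills classes in $\pi_2$, so both ends become 2-connected. By (H) the indices can be taken in $[3,d-3]$, and then all intermediate levels are simply connected.

### Theorem 2

Define $\mathcal{SE}[V]=\mathcal S[M\times I\sqcup V]$. By functoriality, $\mathcal{SE}$ takes sums to composites and $0$ to the identity. Since $\Omega_d^\theta$ is a group, its values are homotopy equivalences.

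The manifold $Y=M\times I\sqcup T_\psi$ contains two cooriented copies of $(M,\ell)$: the slice $M\times\{\frac12\}$ of the cylinder, and the fibre $M\times\{0\}$ of $T_\psi$. We may assume that the $\theta$-structure is a product on collars $M\times D^1$ of both.

Attach $M\times D^1\times D^1$ to $Y\times[0,1]$ along these two collars in $Y\times\{1\}$, as the product of $M$ with an orientable two-dimensional 1-handle. The framing of the two directions transverse to $M$ extends over this handle, because $GL_2^+(\mathbb R)$ is connected. Together with $\ell$, it extends the $\theta$-structure.

The new end of this bordism runs along the first half of $M\times I$, once around $T_\psi$, and along the second half of $M\times I$. Its underlying cobordism is $C_\psi$. Property 2 of Theorem 1 gives $\mathcal{SE}[T_\psi]=\psi^*$. ∎
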